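\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\varPi}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\begin{center}
{\LARGE Limit shape of random convex polygonal lines:\\[.3pc]
Universality without a local limit theorem}
\end{center}
\begin{center}
Claude\\
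Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the parabola arc $\sqrt{1-x_1}+\sqrt{x_2}=1$
is the limit shape of convex lattice polygonal lines from the origin to
$n=(n_1,n_2)\to\infty$ under multiplicative probability measures. This
shape was discovered for the uniform measure by Vershik, B\'ar\'any and
Sinai. Bogachev (2014) established its universality by means of cumulant
expansions, Mellin transforms and a local limit theorem. The present
proof rests on the density of primitive lattice points, Markov's
inequality, and the observation that a line ending somewhat short of $n$
can be completed by two edges. The conditions on the weights $\{b_k\}$
reduce to $b_1>0$ and
$\int_0^\infty s\ln\bigl(\sum_k b_k\rme^{-ks}\bigr)\,\dif s<\infty$,
which are weaker than Bogachev's, and deviations from the parabola are
shown to be exponentially unlikely on the scale $|n|^{2/3}$.

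\medskip\noindent
\emph{2020 MSC}: Primary 52A22; Secondary 05A17, 60C05, 60F10
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

A \emph{convex lattice polygonal line} $\varGamma$ is a path that leaves
the origin along finitely many edges, each of them a nonzero vector in
$\ZZ_+^2$, whose slopes increase strictly within $[0,\infty]$. Write
$\CP$ for the set of all such lines, $\xi=\xi_\varGamma$ for the point
where $\varGamma$ ends, and
$\CP_n:=\{\varGamma\in\CP\colon \xi_\varGamma=n\}$.

Fix nonnegative numbers $b_0=1,b_1,b_2,\dots$\,. An edge that is cut by
lattice points into $k$ segments is given the weight $b_k$, and
$b(\varGamma)$ is the product of the weights of the edges of
$\varGamma$. The corresponding \emph{multiplicative measure} on $\CP_n$
is
\begin{equation}\label{eq:Pn}
P_n(\varGamma):=\frac{b(\varGamma)}{B_n},\qquad
B_n:=\sum_{\varGamma\in\CP_n}b(\varGamma).
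\end{equation}
The \emph{limit shape} problem asks whether a $P_n$-typical line, once
scaled to the unit square, is close to a deterministic curve. Here and
below, $n\to\infty$ means that $n_1,n_2\to\infty$ while $n_2/n_1$ remains
in a fixed compact subinterval of $(0,\infty)$.

For the uniform measure ($b_k\equiv1$), Vershik \cite{V},
B\'ar\'any \cite{Ba} and Sinai \cite{S} identified this curve as the arc
\[
\gamma^*\colon\quad \sqrt{1-x_1}+\sqrt{x_2}=1,\qquad 0\le x_1,x_2\le1,
\]
and Vershik and Zeitouni \cite{VZ} later proved a large deviation
principle. Vershik and Prokhorov conjectured that the same curve serves
for many other measures (see \cite[\S1]{B}). This was confirmed by
Bogachev and Zarbaliev \cite{BZ} for $b_k=\binom{r+k-1}{k}$, $r>0$, and
then by Bogachev \cite{B} for a wide class of weights. Our purpose is to
give a short and elementary proof of Bogachev's theorem.

To state it, put $\tilde x:=(x_1/n_1,\,x_2/n_2)$ for $x\in\RR^2$, and let
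$\tilde\varGamma_n$ be the image of $\varGamma\in\CP$ under the scaling
$x\mapsto\tilde x$. For $t\in[0,\infty]$, let $\tilde\xi_n(t)$ be the sum
of those edges of $\tilde\varGamma_n$ whose slope is at most $t$. The
point at which $\gamma^*$ has slope $t$ is
\begin{equation}\label{eq:g}
g^*(t):=\left(\frac{t^2+2t}{(1+t)^2},\,\frac{t^2}{(1+t)^2}\right),
\qquad g^*(\infty):=(1,1).
\end{equation}
As in \cite{B,BZ}, closeness is measured by the \emph{tangential
distance}
\[
\dT(\tilde\varGamma_n,\gamma^*):=
\sup_{0\le t\le\infty}|\tilde\xi_n(t)-g^*(t)|.
\]
Since $g^*$ is continuous, both ends of an edge of slope $t$ lie within
this distance of $g^*(t)$. In particular, $\dT$ is an upper bound for the
Hausdorff distance.

\begin{assumption}\label{as}
The series $\beta(u):=\sum_{k\ge0}b_ku^k$ converges for $0\le u<1$, and
\[
b_1>0,\qquad I:=\int_0^\infty s\,\ln\beta(\rme^{-s})\,\dif s<\infty.
\]
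\end{assumption}

\begin{theorem}\label{th:main}
Let Assumption \textup{\ref{as}} hold. For every $\varepsilon>0$ there is
$c>0$ such that, for all sufficiently large $n$, we have $B_n>0$ and
\[
P_n\bigl\{\dT(\tilde\varGamma_n,\gamma^*)>\varepsilon\bigr\}
\le\exp\bigl(-c\,|n|^{2/3}\bigr).
\]
\end{theorem}

\begin{remark}\label{rm:compare}
Theorem \ref{th:main} contains the main result of \cite{B} (Theorem~1.1
there, stated precisely as Theorem~5.6). That result asserts that
$\dT(\tilde\varGamma_n,\gamma^*)\to0$ in $P_n$-probability if
$\ln\beta(u)=\sum_{k\ge1}a_ku^k$ in the unit disk, where
$\sum_k|a_k|/k<\infty$, and if for some $\delta_*>0$
\[
\ln\beta(u)-\Re\ln\beta(u\rme^{\rmi\varphi})\ge
\delta_*\,u\,(1-\cos\varphi)\qquad(0<u<1,\ \varphi\in\RR).
\]
These hypotheses imply Assumption \ref{as}. Indeed, termwise integration
gives $I=\sum_k a_k/k^2<\infty$. Taking $\varphi=\pi$, dividing by $2u$
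and letting $u\downarrow0$ gives $b_1=a_1\ge\delta_*>0$.
\end{remark}

Like \cite{B,BZ}, we use Sinai's representation \cite{S} of $P_n$ as a
product measure $Q_z$ conditioned on $\CP_n$. One then has to show that
a deviation from $\gamma^*$ is much less likely under $Q_z$ than the
event $\CP_n$. In \cite{B} both probabilities are estimated on a
polynomial scale. This calls for sixth moments and a local limit theorem,
and also for the bound $E_z(\xi)-n=O(|n|^{2/3})$, which is obtained from
Mellin transforms and estimates of the zeta function.

It is known that an exponential scale can be used instead. Chernoff
bounds are combined with local limit theorems by Yakubovich \cite{Y} for
integer partitions, and by Bureaux and Enriquez \cite{BE} for lines with
a given number of vertices. The work closest to ours is that of
B\'ar\'any, Bureaux and Lund \cite[\S4]{BBL} on the uniform measure, in
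any dimension, and we follow their plan: a Chernoff bound is set against
a subexponential lower bound for $Q_z(\CP_n)$. They derive the lower
bound from a central limit theorem for $\xi-n$, which needs moment
estimates up to order three, and from the monotonicity of $\#\CP_n$
in~$n$. The reason for this monotonicity does not survive weighting,
since adding a vector to a line may lengthen one of its edges and make
its weight zero.

The new step here is a lower bound that holds for general weights and
needs only a law of large numbers (Lemma \ref{lm:hit}). We empty two thin
sectors of directions next to the axes, which costs little and leaves the
line short of $n$ by a vector $y$ with positive coordinates. We then
close the gap with the edges $(y_1-1,1)$ and $(1,y_2-1)$, whose
directions lie in the emptied sectors. (This splitting of a vector
appears in \cite[Lemma~2.2]{B}, where it shows that $B_n>0$.) As a
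result, no moments have to be estimated, and the only asymptotic input is
the leading term of a logarithmic partition function. That term is found
by counting lattice points in a triangle, with no expansion of $\ln\beta$
(Lemma \ref{lm:Lambda}).

\subsubsection*{Layout.}
Section \ref{sec2} recalls the construction of $Q_z$, and Section
\ref{sec3} evaluates the partition function. The limit shape is obtained
in Section \ref{sec4}, first under $Q_z$ and then under $P_n$. The
examples in Section \ref{sec5} illustrate the range of Assumption
\ref{as} and are not needed for the proof.

\subsubsection*{Some general notation.}
We write $\ZZ_+=\{0,1,2,\dots\}$, $\one=(1,1)$ and
$z^x=z_1^{x_1}z_2^{x_2}$. The Euclidean norm and inner product are
$|\cdot|$ and $\langle\cdot,\cdot\rangle$. The relation $f_n\asymp g_n$
means that $f_n/g_n$ is bounded away from $0$ and $\infty$. Finally,
$\mu$ is the M\"obius function and $\zeta(2)=\pi^2/6$.

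\section{Probability measures on polygonal lines}\label{sec2}

\subsection{Lines as configurations of multiplicities}

Let $\calX:=\{x\in\ZZ_+^2\colon\gcd(x_1,x_2)=1\}$ be the set of primitive
vectors. Every edge is of the form $kx$ with unique $x\in\calX$ and
$k\ge1$, and the order of the edges is dictated by their slopes. So a
line $\varGamma\in\CP$ is the same thing as a finitely supported function
$\nu\colon\calX\to\ZZ_+$, its edges being the nonzero vectors $\nu(x)x$.
In these terms,
\[
b(\varGamma)=\prod_{x\in\calX}b_{\nu(x)},\qquad
\xi=\sum_{x\in\calX}\nu(x)\,x,\qquad
\tilde\xi_n(t)=\sum_{x\in\calX(t)}\nu(x)\,\tilde x,
\]
where $\calX(t):=\{x\in\calX\colon \tilde x_2/\tilde x_1\le t\}$ and, in
particular, $\calX(\infty)=\calX$.

\subsection{The global measure $Q_z$}

Assumption \ref{as} is in force until the end of Section \ref{sec4}, so
that $0<I<\infty$. Set
\begin{equation}\label{eq:M}
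M:=\left(\frac{I\,n_1n_2}{\zeta(2)}\right)^{1/3}\asymp|n|^{2/3},\qquad
z_j:=\rme^{-M/n_j}\quad(j=1,2).
\end{equation}
Thus $z^x=\rme^{-M\langle\one,\tilde x\rangle}$. (Under the hypotheses of
\cite{B}, this is the parameter $z$ used there.) Let $Q_z$, with
expectation $E_z$, be the law under which the variables $\nu(x)$,
$x\in\calX$, are independent and
\begin{equation}\label{eq:Q}
Q_z\{\nu(x)=k\}=\frac{b_k\,z^{kx}}{\beta(z^x)},\qquad k\in\ZZ_+.
\end{equation}
As $\beta(u)-1=O(u)$ on $[0,\max_j z_j]$, the series
$\sum_x(\beta(z^x)-1)$ converges. Hence $\prod_x\beta(z^x)$ is finite,
and by the Borel--Cantelli lemma $\nu$ has finite support almost surely.
Therefore $Q_z$ is a probability measure on $\CP$, given by
\begin{equation}\label{eq:QGamma}
Q_z(\varGamma)=\frac{b(\varGamma)\,z^{\xi}}{\prod_{x\in\calX}\beta(z^x)}.
\end{equation}
On $\CP_n$ this is proportional to $b(\varGamma)$. Consequently, if
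$Q_z(\CP_n)>0$ then $B_n>0$ and
\begin{equation}\label{eq:cond}
P_n(\,\cdot\,)=Q_z(\,\cdot\mid\CP_n).
\end{equation}

\section{Asymptotics of the partition function}\label{sec3}

\subsection{Primitive points in convex sets}

The following count is classical. We include the proof because uniformity
in the set is needed.

\begin{lemma}\label{lm:count}
Let $K\subset[0,R]^2$ be compact and convex. Then
$\#(K\cap\calX)\le3R^2$ for every $R>0$, and for $R\ge2$
\[
\#(K\cap\calX)=\frac{\area(K)}{\zeta(2)}+O(R\ln R),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
The square contains $(\lfloor R\rfloor+1)^2-1\le3R^2$ nonzero lattice
points, which gives the first claim. For $1\le m\le R$, the convex set
$m^{-1}K$ has perimeter at most $4R/m$. It differs from the union of the
unit squares centered at its lattice points only within distance $1$ of
its boundary, so it contains $m^{-2}\area(K)+O(R/m)$ nonzero lattice
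points. For $m>R$ it contains none. Since $\sum_{m\mid k}\mu(m)$ equals
$1$ for $k=1$ and $0$ for $k>1$, we get
\[
\#(K\cap\calX)=\sum_{m\le R}\mu(m)
\left(\frac{\area(K)}{m^2}+O\Bigl(\frac Rm\Bigr)\right).
\]
It remains to use $\sum_{m\le R}\mu(m)\,m^{-2}=1/\zeta(2)+O(1/R)$ and
$\area(K)\le R^2$.
\end{proof}

\subsection{The partition function of a sector}

Put $h(s):=\ln\beta(\rme^{-s})$ for $s>0$. This function is smooth and
decreases to $0$ as $s\to\infty$. For $t\in[0,\infty]$ and
$\lambda\in(0,\infty)^2$, define
\[
\varLambda_t(\lambda):=\sum_{x\in\calX(t)}
h\bigl(M\langle\lambda,\tilde x\rangle\bigr),\qquad
W_t(\lambda):=\frac{t}{\lambda_1(\lambda_1+t\lambda_2)},
\]
where $W_\infty(\lambda):=1/(\lambda_1\lambda_2)$. Note that
$\varLambda_t(\one)=\sum_{x\in\calX(t)}\ln\beta(z^x)$. Direct
computation and \eqref{eq:g} show that
\begin{equation}\label{eq:grad}
W_t(\one)=\frac{t}{1+t},\qquad W_\infty(\one)=1,\qquad
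\nabla W_t(\one)=-g^*(t)\quad(0\le t\le\infty).
\end{equation}

\begin{lemma}\label{lm:Lambda}
For fixed $t\in[0,\infty]$ and $\lambda\in(0,\infty)^2$,
\[
\lim_{n\to\infty}M^{-1}\varLambda_t(\lambda)=W_t(\lambda).
\]
\end{lemma}

\begin{proof}
Let $N(r):=\#\{x\in\calX(t)\colon M\langle\lambda,\tilde x\rangle\le r\}$.
Since $h(s)=\int_s^\infty|h'(r)|\,\dif r$, Tonelli's theorem gives
\begin{equation}\label{eq:layer}
\varLambda_t(\lambda)=\int_0^\infty N(r)\,|h'(r)|\,\dif r,\qquad
\int_0^\infty r^2\,|h'(r)|\,\dif r=\int_0^\infty 2s\,h(s)\,\dif s=2I.
\end{equation}
Let $T$ be the triangle with vertices $(0,0)$, $(1/\lambda_1,0)$ and
$(1,t)/(\lambda_1+t\lambda_2)$. For $t=\infty$ the last vertex is
$(0,1/\lambda_2)$, and for $t=0$ the triangle is a segment. In all cases
$\area(T)=\frac12W_t(\lambda)$. Now $N(r)$ is the number of points of
$\calX$ in the triangle $K:=\{x\in\RR^2\colon M\tilde x\in rT\}$, and by
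\eqref{eq:M}
\[
\frac{\area(K)}{\zeta(2)}
=\frac{n_1n_2\,r^2}{\zeta(2)\,M^2}\cdot\frac{W_t(\lambda)}{2}
=M\,\frac{r^2\,W_t(\lambda)}{2I}.
\]
Moreover, $n_j/M\asymp\sqrt M$, so $K\subset[0,Cr\sqrt M\,]^2$ with $C$
independent of $r$ and $n$. By Lemma \ref{lm:count}, for every $r>0$,
\[
\frac{N(r)}{M}\le3C^2r^2,\qquad
\lim_{n\to\infty}\frac{N(r)}{M}=\frac{r^2\,W_t(\lambda)}{2I}.
\]
The claim follows from \eqref{eq:layer} by dominated convergence.
\end{proof}

\begin{remark}
This lemma is the source of universality. The weights affect the leading
term only through the number $I$, which is absorbed in $M$. What remains
is twice the area of a triangle, and by \eqref{eq:grad} minus its
gradient traces out the parabola.
\end{remark}

\section{The limit shape}\label{sec4}

\subsection{Limit shape under $Q_z$}

We use the standard fact that a differentiable limit of scaled
logarithmic Laplace transforms yields exponential concentration
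(cf.\ \cite{E}). The argument is given in full.

\begin{theorem}\label{th:Q}
For every $\varepsilon>0$ there is $c>0$ such that, for all sufficiently
large~$n$,
\[
Q_z\bigl\{\dT(\tilde\varGamma_n,\gamma^*)>\varepsilon\bigr\}
\le\rme^{-cM}.
\]
\end{theorem}

\begin{proof}
Fix $t\in[0,\infty]$ and one of the four vectors $v=(\pm1,0),(0,\pm1)$,
and consider the event
\[
A(t,v):=\bigl\{\langle v,\,\tilde\xi_n(t)-g^*(t)\rangle>
\varepsilon/4\bigr\}.
\]
For $0<\theta<1$, formula \eqref{eq:Q} and independence give
\[
E_z\,\rme^{\theta M\langle v,\tilde\xi_n(t)\rangle}
=\prod_{x\in\calX(t)}
\frac{\beta\bigl(\rme^{-M\langle\one-\theta v,\tilde x\rangle}\bigr)}
{\beta\bigl(\rme^{-M\langle\one,\tilde x\rangle}\bigr)}
=\rme^{\varLambda_t(\one-\theta v)-\varLambda_t(\one)}.
\]
By Markov's inequality and Lemma \ref{lm:Lambda},
\[
\limsup_{n\to\infty}\frac{\ln Q_z(A(t,v))}{M}\le
W_t(\one-\theta v)-W_t(\one)-\theta\langle v,g^*(t)\rangle
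-\frac{\theta\varepsilon}{4}.
\]
In view of \eqref{eq:grad}, the right-hand side is
$-\theta\varepsilon/4+o(\theta)$ as $\theta\downarrow0$, so it is
negative for small $\theta$. Thus $Q_z(A(t,v))$ is exponentially small
in~$M$.

Now choose $0=t_0<t_1<\dots<t_m=\infty$ so that each coordinate of $g^*$
increases by at most $\varepsilon/4$ on each interval $[t_{i-1},t_i]$.
The coordinates of $\tilde\xi_n(t)$ and $g^*(t)$ are nondecreasing in
$t$. Hence, if none of the $4(m+1)$ events $A(t_i,v)$ occurs, both
coordinates of $\tilde\xi_n(t)-g^*(t)$ are at most $\varepsilon/2$ in
absolute value for all $t$, and then
$\dT(\tilde\varGamma_n,\gamma^*)\le\varepsilon$. A union bound finishes
the proof.
\end{proof}

\subsection{A lower bound for $Q_z(\CP_n)$}

\begin{lemma}\label{lm:hit}
For every $\eta\in(0,1)$ and all sufficiently large $n$,
\[
Q_z(\CP_n)\ge\tfrac12\,b_1^2\,\rme^{-6\eta M}.
\]
Consequently, $\ln Q_z(\CP_n)=o(M)$ as $n\to\infty$.
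\end{lemma}

\begin{proof}
Let $\calS:=\calX(\eta)\cup\bigl(\calX\setminus\calX(1/\eta)\bigr)$ be
the set of directions in two sectors adjacent to the axes. Because
$n_1\asymp n_2$, there is $L$, independent of $n$, such that
\begin{equation}\label{eq:L}
(p,1)\in\calX(\eta),\qquad(1,p)\in\calX\setminus\calX(1/\eta)
\qquad\text{for all integers }p\ge L.
\end{equation}
The edges with directions outside $\calS$ fall short of $n$ by the vector
\[
y:=n-\sum_{x\in\calX\setminus\calS}\nu(x)\,x.
\]
By Theorem \ref{th:Q} and \eqref{eq:g}, in $Q_z$-probability,
\[
\tilde y=\one-\tilde\xi_n(1/\eta)+\tilde\xi_n(\eta)\ \longrightarrow\
\one-g^*(1/\eta)+g^*(\eta)=\frac{2\eta}{1+\eta}\,\one.
\]
Since $\eta<2\eta/(1+\eta)<2\eta$, the event
$G:=\{\eta n_j\le y_j\le2\eta n_j,\ j=1,2\}$ has probability at least
$\frac12$ for large $n$.

Condition on the variables $\nu(x)$ with $x\notin\calS$, which determine
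$y$, and suppose that $G$ occurs. As soon as $\eta n_j\ge L+1$ for
$j=1,2$, the vectors
\[
x':=(y_1-1,\,1),\qquad x'':=(1,\,y_2-1)
\]
are distinct elements of $\calS$ by \eqref{eq:L}, and $x'+x''=y$. So the
line ends exactly at $n$ if $\nu(x')=\nu(x'')=1$ and $\nu$ vanishes on
the rest of $\calS$. By independence and \eqref{eq:Q}, the conditional
probability of this is
\[
b_1^2\,z^{y}\prod_{x\in\calS}\beta(z^x)^{-1}.
\]
On $G$ we have
$z^y=\rme^{-M\langle\one,\tilde y\rangle}\ge\rme^{-4\eta M}$. Also, by
Lemma \ref{lm:Lambda} and \eqref{eq:grad}, for large $n$,
\[
\sum_{x\in\calS}\ln\beta(z^x)
=\varLambda_\eta(\one)+\varLambda_\infty(\one)-\varLambda_{1/\eta}(\one)
=\Bigl(\frac{2\eta}{1+\eta}+o(1)\Bigr)M\le2\eta M.
\]
Therefore $Q_z(\CP_n)\ge Q_z(G)\,b_1^2\,\rme^{-6\eta M}$, which is the
stated bound. The last assertion follows because $\eta$ is arbitrary and
$Q_z(\CP_n)\le1$.
\end{proof}

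\subsection{Limit shape under $P_n$}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
By Lemma \ref{lm:hit}, $Q_z(\CP_n)>0$ for large $n$, so $B_n>0$ and
\eqref{eq:cond} applies. Theorem \ref{th:Q} and Lemma \ref{lm:hit} then
give
\[
P_n\bigl\{\dT(\tilde\varGamma_n,\gamma^*)>\varepsilon\bigr\}
\le\frac{Q_z\{\dT(\tilde\varGamma_n,\gamma^*)>\varepsilon\}}{Q_z(\CP_n)}
\le\rme^{-cM+o(M)}.
\]
Since $M\asymp|n|^{2/3}$, the theorem follows.
\end{proof}

\begin{remark}
The total weight comes for free. By \eqref{eq:QGamma} we have
$B_n=Q_z(\CP_n)\,\rme^{2M+\varLambda_\infty(\one)}$, so Lemmas
\ref{lm:Lambda} and \ref{lm:hit} yield
\begin{equation}\label{eq:Bn}
\ln B_n\sim3M=3\left(\frac{I\,n_1n_2}{\zeta(2)}\right)^{1/3}.
\end{equation}
For $b_k\equiv1$ one has $I=\zeta(3)$, and \eqref{eq:Bn} is the known
asymptotics of $\ln\#\CP_n$ \cite{Ba,S,V}. The method does not give the
finer estimate $Q_z(\CP_n)\asymp|n|^{-4/3}$, which is proved in \cite{B}
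under the stronger hypotheses of that paper.
\end{remark}

\section{Examples}\label{sec5}

By Remark \ref{rm:compare}, Theorem \ref{th:main} applies whenever
\cite[Theorem~5.6]{B} does. The first two examples below go beyond that
theorem. The third shows that the condition $I<\infty$ cannot simply be
dropped.

\begin{example}\label{ex:1}
Suppose that $b_1>0$ and $b_k=O(\exp(Ck^p))$ for some $C>0$ and
$0<p<\frac23$. Put $q:=p/(1-p)<2$. Since
$\sup_{k\ge0}\,(Ck^p-sk/2)=O(s^{-q})$, we have $h(s)=O(s^{-q})$ as
$s\downarrow0$, while $h(s)=O(\rme^{-s})$ as $s\to\infty$. Hence
$I<\infty$ and the limit shape is $\gamma^*$. In particular, every
bounded sequence with $b_1>0$ is admissible. For instance, one can take
$\beta(u)=1+\rho u$ with $\rho>1$. This function has a zero in the unit
disk, so the expansion of $\ln\beta$ required in \cite{B} does not exist.
\end{example}

\begin{example}\label{ex:2}
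Let $\beta(u)=\exp\{u(1-u)^{-r}\}$ with $r>0$, as in
\cite[Example~6.4]{B} with $\rho=1$. The condition
$\sum_k|a_k|/k<\infty$ holds only for $r<1$. Here $h(s)\sim s^{-r}$ as
$s\downarrow0$, so Theorem \ref{th:main} covers all $r<2$. This includes
the assembly-type case $r=1$.
\end{example}

\begin{example}\label{ex:3}
The exponent $\frac23$ in Example \ref{ex:1} cannot be increased. Let
$b_k=\exp(k^p)$ with $\frac23<p<1$, so that
$\ln b(\varGamma)=\sum_x\nu(x)^p$. The line with edges $(n_1,0)$ and
$(0,n_2)$ shows that $B_n\ge\exp(|n|^p)$. On the other hand,
$\ln\#\CP_n=O(|n|^{2/3})$ by \eqref{eq:Bn} for the uniform measure. Hence
\[
P_n\Bigl\{\sum\nolimits_x\nu(x)^p\le\tfrac12|n|^p\Bigr\}
\le\#\CP_n\cdot\exp\bigl(-\tfrac12|n|^p\bigr)\to0.
\]
On $\CP_n$ we have $\sum_x|x|\,\nu(x)\le2|n|$, and now $q=p/(1-p)>2$. By
H\"older's inequality,
\[
\sum_{|x|>R}\nu(x)^p\le(2|n|)^p
\Bigl(\sum_{|x|>R}|x|^{-q}\Bigr)^{1-p}\le\tfrac14|n|^p
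\]
for a large enough constant $R$. So, with probability tending to $1$, one
of the at most $3R^2$ directions with $|x|\le R$ has
$\nu(x)\ge\delta|n|$, where $\delta:=(12R^2)^{-1/p}$. Then
$\tilde\varGamma_n$ has an edge of length at least $\delta$, and
therefore $\dT(\tilde\varGamma_n,\gamma^*)\ge\delta/2$.
\end{example}

\end{document}
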